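\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\ut}{{\upharpoonright}}
\newcommand{\Km}{\mathit{Km}}
\newcommand{\KM}{\mathit{KM}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\eps}{\varepsilon}

\title{Monotone Complexity versus Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Left-computable numbers can be ordered by the complexity of their initial segments. For plain and for prefix-free complexity, the resulting degrees form a dense upper semilattice. Whether density also holds for monotone complexity was left open by the work of Calhoun and of Downey and Hirschfeldt. We answer this question negatively, by constructing two left-computable numbers, one of strictly smaller monotone degree than the other, with no left-computable number strictly in between. We also show that the monotone degrees of left-computable numbers form neither an upper nor a lower semilattice. Both results hold for a priori complexity as well.
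\end{abstract}

\section{Introduction}

Algorithmic randomness offers ways to say that one real number is more random than another. The most direct one is to compare, length by length, how hard their binary expansions are to describe. Such comparisons are best understood for numbers that can be effectively approximated from below, a class that reaches from the computable numbers up to Martin-L\"of random ones such as Chaitin's~$\Omega$. A basic question about any such scale is whether it is dense: given two different amounts of randomness, one larger than the other, is there always a third between them?

We identify sets of natural numbers with their characteristic sequences, and these with numbers in $[0,1]$. We write $X\ut n$ for the first $n$ bits of~$X$. For background on algorithmic randomness we refer to Downey and Hirschfeldt~\cite{DH}.

\begin{definition}
A \emph{left-approximation} of $X$ is a computable sequence $(X_s)_s$ of finite sets that is lexicographically nondecreasing and converges pointwise to~$X$. If $X$ has one, it is \emph{left-computable} (or \emph{left-c.e.}).
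\end{definition}

The measure of complexity that we study goes back to Levin~\cite{Levin}; a closely related one was introduced by Schnorr~\cite{Schnorr}.

\begin{definition}
A \emph{monotone machine} is a computably enumerable set $U$ of pairs of strings such that, whenever $(p,\sigma),(p',\sigma')\in U$ and $p,p'$ are comparable in the prefix order, so are $\sigma,\sigma'$. For a fixed optimal such machine, the \emph{monotone complexity} $\Km(\sigma)$ is the least $|p|$ such that $(p,\tau)\in U$ for some $\tau$ extending~$\sigma$. We write $X\le_{\Km}Y$ if
\[\Km(X\ut n)\le \Km(Y\ut n)+O(1).\]
The equivalence classes of this preorder are the \emph{monotone degrees}.
\end{definition}

This scale has natural endpoints. Its least degree consists exactly of the computable numbers, and its greatest degree exactly of the Martin-L\"of random ones.

For several other scales, density is well established. Downey, Hirschfeldt and Nies~\cite{DHN} proved it for the Solovay degrees of left-computable numbers. Downey, Hirschfeldt and LaForte~\cite{DHL} carried the argument over to reducibilities based on Kolmogorov complexity, and a general version covering both plain and prefix-free complexity is given in~\cite[Section~9.8]{DH}. These proofs rely on addition being a join.

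The monotone degrees were first studied by Calhoun~\cite{Calhoun}. He showed that there is no minimal monotone degree of a left-computable number, but also that Solovay reducibility does not imply~$\le_{\Km}$ on these numbers. Downey and Hirschfeldt~\cite[Section~9.9]{DH} devote a section of their monograph to the resulting density problem. The partial results are positive; in particular, an intermediate degree exists when the difference of the two complexities tends to infinity. The general case remained open.

We show that density fails (Theorem~\ref{thm:main}). We start with the observation that, along left-computable numbers, monotone complexity agrees with a priori complexity, so that we can argue with probabilities throughout. We then show that no operation can take the place of addition in the known density proofs, because joins need not exist; nor need meets (Corollary~\ref{cor:lattice}). Finally, we construct a pair of degrees with nothing in between.

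Failures of density were known for two strong forms of Turing reducibility on the computably enumerable sets, by results of Barmpalias and Lewis~\cite{BL} and of Day~\cite{DayCL}. There, a reduction forces one set to change whenever another one does. An inequality between complexities imposes no such obligation, since any single change can be ignored at the price of some probability. The main work below consists in showing that this price cannot be paid forever.

\section{Monotone versus a priori complexity}

A \emph{semimeasure} is a function $\mu$ from binary strings to $[0,1]$ with $\mu(\sigma)\ge\mu(\sigma0)+\mu(\sigma1)$. Its values on pairwise incomparable strings sum to at most~$1$. Let $M$ be a left-computable semimeasure that dominates every other one up to a constant factor. Fix uniformly computable rational-valued semimeasures $M_0\le M_1\le\cdots$ converging to~$M$. The \emph{a priori complexity} of $\sigma$ is $\KM(\sigma):=-\log M(\sigma)$.

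We always have $\KM\le\Km+O(1)$. The converse is false by a theorem of G\'acs~\cite{Gacs}, later strengthened by Day~\cite{DayGap}. Along a left-approximation, however, the familiar coding by subintervals of the unit interval works.

\begin{proposition}\label{prop:coding}
If $X$ is left-computable, then $\Km(X\ut n)=\KM(X\ut n)+O(1)$.
\end{proposition}
\begin{proof}
Let $\ell_s(\sigma)$ be the sum of $M_s(\nu0)$ over all $\nu$ such that $\nu1$ is a prefix of~$\sigma$. Let $J_s(\sigma)$ be the open interval from $\ell_s(\sigma)$ to $\ell_s(\sigma)+M_s(\sigma)$, which is contained in $[0,1]$. Enumerate the pair $(p,X_s\ut n)$ whenever the open dyadic interval named by $p$ is contained in $J_s(X_s\ut n)$.

Suppose that $s\le t$ and that $\sigma=X_s\ut n$ and $\tau=X_t\ut m$ are incomparable. Then there is a $\nu$ such that $\sigma$ extends $\nu0$ and $\tau$ extends~$\nu1$, and so
\[\ell_s(\sigma)+M_s(\sigma)\le\ell_s(\nu)+M_s(\nu0)\le\ell_t(\tau).\]
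Thus $J_s(\sigma)$ and $J_t(\tau)$ are disjoint, and we have enumerated a monotone machine. Every interval contains a dyadic interval of at least a quarter of its length. Taking $s$ large gives $\Km(X\ut n)\le\KM(X\ut n)+O(1)$.
\end{proof}

Hence all our results apply equally to~$\KM$, and for left-computable $X$ and $Y$ we have
\[X\le_{\Km}Y\iff M(Y\ut n)=O(M(X\ut n)).\]
Say that $Y$ \emph{determines} $X$ if some partial computable function maps $Y\ut n$ to $X\ut n$ for every~$n$. This implies $X\le_{\Km}Y$, since the output of a monotone machine can be translated bit by bit.

The \emph{lifetime} of a string in a left-approximation $(X_s)_s$ is the set of all $s$ such that the string is a prefix of~$X_s$. Lifetimes are intervals, and the lifetimes of comparable strings are nested. In particular, \emph{strings with disjoint nonempty lifetimes are incomparable}.

The next two lemmas bound $M$ in terms of lifetimes, by arguments in the style of Ku\v{c}era and Slaman~\cite{KS}. Fix a left-computable Martin-L\"of random $\Omega\in(0,1)$, and let $(\Omega_s)_s$ be any computable strictly increasing sequence of positive rationals converging to it. Recall that $\Omega$ passes every \emph{Solovay test}: it lies in only finitely many members of any computable sequence of rational intervals of finite total length.

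\begin{lemma}\label{lem:settle}
Let $(X_s)_s$ be a left-approximation of~$X$, and let $(w_t)_t$ be a computable sequence of nonnegative rationals with finite sum. For every integer $K\ge1$ and almost all~$t$, we have $M(X\ut n)>Kw_t$ for all $n$ with $X_t\ut n=X\ut n$.
\end{lemma}
\begin{proof}
Placing mass $\Omega_{s+1}-\Omega_s$ on the sequence~$X_s$, for each~$s$, defines a left-computable semimeasure. So there is a rational $c>0$ with $M(X\ut n)\ge c(\Omega-\Omega_t)$ whenever $X_t\ut n=X\ut n$. The intervals $[\Omega_t,\Omega_t+Kw_t/c]$ form a Solovay test, hence $c(\Omega-\Omega_t)>Kw_t$ for almost all~$t$.
\end{proof}

\begin{lemma}\label{lem:abandon}
For every left-approximation there is a constant $K$ such that $M(\tau)\le K(\Omega-\Omega_t)$ whenever the lifetime of $\tau$ is finite, nonempty and begins after stage~$t$.
\end{lemma}
\begin{proof}
For such a string~$\tau$, let $t(\tau)$ be the last stage before its lifetime and $u(\tau)$ the first stage after it. Call $\tau$ \emph{$K$-heavy} if $M(\tau)>K(\Omega_{u(\tau)}-\Omega_{t(\tau)})$. Let $V_K$ be the union of the intervals
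\[\bigl(\Omega_{t(\tau)},\ \Omega_{t(\tau)}+M(\tau)/K\bigr)\]
over all $K$-heavy~$\tau$. These sets are uniformly effectively open.

If $\sigma$ and $\tau$ are $K$-heavy and $\tau$ extends~$\sigma$, then $t(\sigma)\le t(\tau)<u(\sigma)$ and $M(\tau)\le M(\sigma)$. The interval of $\tau$ is therefore contained in $(\Omega_{t(\sigma)},\Omega_{t(\sigma)}+2M(\sigma)/K)$. Summing over the minimal $K$-heavy strings shows that $V_K$ has measure at most~$2/K$. Choose $K$ with $\Omega\notin V_K$. A string with $M(\tau)>K(\Omega-\Omega_{t(\tau)})$ would be $K$-heavy, and its interval would contain~$\Omega$. As $t\le t(\tau)$, the lemma follows.
\end{proof}

\section{Joins and meets}

In this section we use that approximations of $\Omega$ cannot be accelerated. The following statement is also a consequence of the limit theorem of Barmpalias and Lewis-Pye~\cite{BLP}.

\begin{theorem}[Merkle and Titov {\cite[Theorem~10]{MT}}]\label{thm:MT}
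For every computable strictly increasing sequence of rationals $(x_s)_s$ converging to a Martin-L\"of random number~$x$, the quotients $(x_{s+1}-x_s)/(x-x_s)$ tend to~$0$.
\end{theorem}

\begin{theorem}\label{thm:interpolation}
There are left-computable $X_1,X_2,Y_1,Y_2$ with $X_i\le_{\Km}Y_j$ for all $i,j$, such that no left-computable $G$ satisfies $X_i\le_{\Km}G\le_{\Km}Y_j$ for all $i,j$.
\end{theorem}

The idea is that the lower bounds make $G$ increase twice at the same position, while the upper bounds forbid the resulting carry.

\begin{proof}
Let $\eps_k:=1/\lceil(k+8)^{1/3}\rceil\le1/2$. The only interval of level~$0$ is $[0,1)$. Split each interval of level $k$ into four half-open intervals of level $k+1$, numbered $0,1,2,3$ from left to right, with lengths in the ratio $1:\eps_k:\eps_k^2:\eps_k^3$. This assigns a sequence of digits to every $x\in[0,1)$. For each $Z\in\{X_1,X_2,Y_1,Y_2\}$, let $Z[x]$ result from replacing each digit by a word according to this table:
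\[
\begin{array}{c|cccc}
 &0&1&2&3\\\hline
X_1&0000&0010&0011&1000\\
X_2&0000&0001&0010&1000\\
Y_1&0000&0100&0110&1000\\
Y_2&0000&0010&0100&1000
\end{array}
\]
Our four numbers are $Z:=Z[\Omega]$. They are left-computable because every row is increasing. In each of the last two rows, the first three bits of a word identify its column. In the first two rows, the first two bits of a word depend only on whether the column is~$3$, which the first bit in any row reveals. Thus each $Y_j$ determines each~$X_i$.

Let $\lambda_Z(x,n)$ be the length of the interval $\{y\colon Z[y]\ut n=Z[x]\ut n\}$. These lengths define a computable measure, so $\lambda_Z(\Omega,n)=O(M(Z\ut n))$. Conversely, the interiors of those intervals for which $M(Z[x]\ut n)>K\lambda_Z(x,n)$ form an effectively open set of measure at most $1/K$, uniformly in~$K$. As $\Omega$ is random, $M(Z\ut n)=O(\lambda_Z(\Omega,n))$.

Suppose that $G$ is left-computable and lies between the $X_i$ and the~$Y_j$. Then there is an integer $c$ such that for all $i,j,n$,
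\begin{equation}\label{eq:limit}
c^{-1}\lambda_{Y_j}(\Omega,n)<M(G\ut n)<c\,\lambda_{X_i}(\Omega,n).
\end{equation}
Passing to a common computable subsequence of the approximations of $\Omega$, $G$ and~$M$, we may assume that
\begin{equation}\label{eq:stage}
c^{-1}\lambda_{Y_j}(\Omega_s,n)<M_s(G_s\ut n)<c\,\lambda_{X_i}(\Omega_s,n)\qquad\text{for all }n\le s.
\end{equation}
Let $K$ be given by Lemma~\ref{lem:abandon} for these approximations of $G$ and~$\Omega$.

Under Lebesgue measure the digits are independent, and digit number $k$ equals $3$ with probability at least $\eps_k^3/2$. Since $\sum_k\eps_k^3=\infty$, the random number $\Omega$ has the digit $3$ for infinitely many~$k$. Fix a sufficiently large such~$k$, and put $\eps:=\eps_k$ and $n:=4k$. Let $I$ be the interval of level $k$ containing~$\Omega$, let $J_0,\dots,J_3$ be its parts, and let $\ell:=|J_0|$. Thus $\Omega\in J_3$, and $\Omega-x\le2\ell\eps^d$ for $x\in J_d$.

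The length of $I$ is at most $\delta_k:=\prod_{j<k}(1+\eps_j)^{-1}$. Since $\sum_k\delta_k<\infty$, the intervals $[\Omega_{4k+3},\Omega_{4k+3}+\delta_k]$ form a Solovay test. So $\Omega_{n+3}$ lies to the left of~$I$, and \eqref{eq:stage} applies to all lengths up to $n+3$ at the stages considered below. By Theorem~\ref{thm:MT}, we also have
\[\Omega-\Omega_s<2(\Omega-\Omega_{s+1})\qquad\text{for all }s\ge n+3.\]
Each of $J_0,J_1,J_2$ is at least as long as its distance from~$\Omega$, so the approximation jumps over none of them.

Let $r$ and $r'$ be the last stages at which it lies in $J_0$ and in~$J_1$, respectively. From \eqref{eq:stage} and the table we obtain
\begin{align*}
M_r(G_r\ut(n+3))&>\ell/c, & M_{r+1}(G_{r+1}\ut(n+3))&<2c\ell\eps,\\
M_{r'}(G_{r'}\ut(n+3))&>\ell\eps/c, & M_{r'+1}(G_{r'+1}\ut(n+3))&<c\ell\eps^2,
\end{align*}
where the upper bounds come from $X_1$ and~$X_2$, respectively. As $2c^2\eps<1$, the first $n+3$ bits change both at stage $r+1$ and at stage $r'+1$. Hence there is an $s$ with $r<s\le r'+1$ such that $\tau:=G_s\ut(n+2)$ differs from $G_{s-1}\ut(n+2)$.

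Let $d\in\{1,2\}$ be such that $\Omega_s\in J_d$. Using $Y_2$ if $d=1$ and $Y_1$ if $d=2$, we get $M(\tau)>\ell\eps^{d-1}/c$. On the other hand, $M(G\ut(n+2))<c\ell\eps^3$ by~\eqref{eq:limit}. So $\tau$ is not a prefix of~$G$, and its lifetime is finite. Lemma~\ref{lem:abandon} yields
\[\ell\eps^{d-1}/c<M(\tau)\le K(\Omega-\Omega_{s-1})\le4K\ell\eps^d,\]
which is false for large~$k$.
\end{proof}

A join of $X_1$ and~$X_2$, or a meet of $Y_1$ and~$Y_2$, would be such a~$G$.

\begin{corollary}\label{cor:lattice}
The monotone degrees of left-computable numbers form neither an upper nor a lower semilattice.\qed
\end{corollary}

\section{Non-density}

We now come to the main result.

\begin{theorem}\label{thm:main}
There are left-computable $A<_{\Km}B$ such that every left-computable $G$ with $A\le_{\Km}G\le_{\Km}B$ either differs from $A$ in only finitely many bits or determines~$B$.
\end{theorem}

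Let us first describe the plan. The set $B$ will consist of $A$ together with some movable markers. These markers produce the difference in complexity. We control an intermediate $G$ by two kinds of procedures.

A \emph{trap} reacts to an element of $G\setminus B$. Every completed trap forces $M$ to spend mass on a string that is soon abandoned. This limits the number of traps, and Lemma~\ref{lem:settle} then shows that $G\setminus B$ is finite.

A \emph{pull} reacts when $G$ omits one of the markers in $B$ but contains the next. It removes the later marker from $B$ as a marker and leaves $G$ no way to follow except by taking the earlier one. So $G$ contains either almost all of these markers or only finitely many. Pulls are organized like the maximization of $e$-states in Friedberg's construction of a maximal set~\cite{Friedberg}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an effective list of left-approximations $(G_{e,s})_s$ with limits~$G_e$, such that $G_{e,s}\subseteq[0,s)$ and every left-computable set has infinitely many indices. Define, by recursion on~$k$,
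\begin{align*}
R_k&:=2^k(2k+1), & S_k&:=\textstyle\sum_{j<k}N_j,\\
p_k&:=S_k(R_k+2), & \eta_k&:=2^{-3k-p_k},\\
Z_k&:=S_k+1+2/\eta_k+k(2^{k+p_k}+1), & \theta_k&:=2^{-k-R_k}/Z_k,\\
N_k&:=R_k(Z_k+1/\theta_k)+1.
\end{align*}
Then let $L_k:=2$ for odd $k$ and $L_k:=2N_{k+1}+3$ for even~$k$, and let $D_k:=L_kN_k$.

At each stage we have a finite set $A$ and finitely many \emph{markers} $b_0<b_1<\cdots$, none of which is in~$A$. We always let
\[B:=A\cup\{b_k\colon k\text{ even}\}.\]
\emph{Block $k$} is the interval $[b_k,b_{k+1})$; the last block extends to infinity. To \emph{branch at} a position $q\notin A$ means to replace $A$ by $(A\cap[0,q))\cup\{q\}$. We write $A_s$, $B_s$ and $b_{k,s}$ for the values at the beginning of stage~$s$.

The following notions will be applied both at a stage~$s$, with all objects including $M$ replaced by their current values, and in the limit. An index $e$ is
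\begin{itemize}
\item \emph{bracketed up to $n$} if $M(B\ut m)\le2^eM(G_e\ut m)\le4^eM(A\ut m)$ for all $m\le n$;
\item \emph{covered up to $n$} if $G_e\cap[e,n)\subseteq B$;
\item \emph{ready at $k$} if $b_{k+1}$ is defined, $e$ is covered up to $b_{k+1}$, the set $G_e$ has an element greater than $b_{k+1}$, and either $b_k\in G_e$ or $G_e$ agrees with $A$ on block~$k$. In these two cases we call $e$ \emph{high} and \emph{low} at~$k$, respectively.
\end{itemize}
Since $b_k\ge k$, an index $e<k$ cannot be high at an odd~$k$.

For each $k$ we maintain sets $F_k,H_k\subseteq[0,k)$ and a list of \emph{recorded} pairs. Nothing is ever removed from $F_k$ or from the list. In each block, at most one procedure is in progress at a time, and it has an \emph{owner} $e<k$. We say that $e$ \emph{may claim} block $k$ if $e<k$, the marker $b_{k+1}$ is defined, and any procedure in progress in block $k$ has an owner greater than~$e$. Beginning a procedure in a block cancels the one in progress there.

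\medskip\noindent\emph{Construction.}
Initially all sets are empty and no marker is defined. Every action of block $k$ described below also removes the markers $b_j$ with $j>k$ and cancels the procedures in their blocks; the only exception is that (P2) redefines~$b_{k+1}$.

To \emph{start} block~$k$, let $b_k:=m+D_k+1$, where $m$ is the maximum of the stage number, the elements of $B$ and the current markers, and branch at $b_k+1$. To \emph{restart} it, decrease $b_k$ by~$2$, branch at the new $b_k+1$, and terminate any procedure in it. Both actions empty $H_k$ and are the first action of a new \emph{cycle} of block~$k$. The cycle lasts until the block is restarted or removed. The successive actions of block $k$ in a cycle have \emph{weights} $\theta_k,2\theta_k,4\theta_k,\dots$, and $w_k$ denotes the weight of the most recent one.

A block $k$ whose marker is defined has the following possible actions. The first three are restarts.
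\begin{description}
\item[(R1)] If $M(A\ut(a+1))>\eta_k$, where $a$ is the least element of $A$ in block $k$ (if there is one), or if $k$ is even and $M(B\ut(b_k+1))>\eta_k$, then restart.
\item[(R2)] If some $e<k$ is covered up to $b_k$ and the pair $(e,G_e\cap[0,b_k))$ is not recorded for~$k$, then record it and restart.
\item[(R3)] If some $e<k$ outside $F_k$ is covered and bracketed up to~$b_k$, then add it to $F_k$ and restart.
\end{description}
A \emph{trap} with owner $e$ has the \emph{label} $(e,F_k\cap[0,e))$ and consists of three consecutive steps.
\begin{description}
\item[(T1)] Suppose that $e$ may claim block~$k$, that no trap with this label is in progress in any block, and that all members of $F_k\cap[0,e)$ are ready at~$k$. Suppose also that there is a $q\in G_e\setminus B$ with $b_k<q\le b_{k+1}$ such that $e$ is bracketed up to $q+1$ and
\[M(B\ut(q+1))\ge16^{e+1}w_k.\]
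Then begin the trap and branch at~$q$.
\item[(T2)] If $e$ is bracketed up to $q+1$ and all members of $F_k\cap[0,e)$ are ready at~$k$, then branch at $b_k$ and decrease $b_k$ by~$1$.
\item[(T3)] If $e$ is bracketed up to $q+1$, then restart. The trap is now \emph{completed}.
\end{description}
A \emph{pull} with owner $e$ is possible only for even $k$ and consists of two consecutive steps.
\begin{description}
\item[(P1)] Suppose that $e\in F_k\setminus H_k$ may claim block~$k$, that all members of $F_k\cap[0,e]$ are ready at $k$ and at $k+1$, that $e$ is low at~$k$, and that $b_{k+2}\in G_e$. Then begin the pull, branch at $b_{k+2}$, decrease $b_k$ by~$L_k$, and replace $H_k$ by $(H_k\cap[0,e))\cup\{e\}$.
\item[(P2)] If all members of $F_k\cap[0,e]$ are ready at~$k$, then let $b_{k+1}:=b_k+L_k-2$, branch at $b_{k+1}+1$, and end the pull. This action also counts as a start of block $k+1$.
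\end{description}
At each stage, the least block for which one of these actions is enabled performs one, chosen in some fixed effective order. If there is no such block, we start the least block whose marker is undefined. We say that an action \emph{waits for} the indices whose readiness it requires.

\medskip\noindent\emph{Verification.}
When block $k$ is started, the $D_k$ positions immediately before $b_k$ are outside $B$ and beyond all earlier markers. For a start by (P2), this is ensured by the choice of~$L_{k-1}$. As long as block $k$ exists, no other block touches these positions, and each action of block $k$ decreases $b_k$ by at most~$L_k$.

Consequently, as long as every block $k$ has acted at most $N_k$ times, markers move only through empty positions. Inspecting the actions, we then see that the least position at which an action changes $A$ enters~$A$. Likewise, the least position at which it changes $B$ enters~$B$, and it is no greater than the former. So both approximations are lexicographically increasing.

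Let $P_k$ be the set of numbers that at some stage belong to $B$ and lie in a block $j<k$.

\begin{claim}\label{cl:finite}
Block $k$ acts fewer than $N_k$ times, $|P_k|\le p_k$, and the weights of all actions have a finite sum.
\end{claim}
\begin{claimproof}
We prove the bounds for any finite initial part of the construction in which every block $j$ acts at most $N_j$ times. By induction on the stages, they then hold throughout.

\emph{Length of a cycle.} Each (P1) increases $H_k$ lexicographically. Hence the actions (P2) divide a cycle into at most $2^k$ periods. After the first action of a period, the procedures begun in it have strictly decreasing owners and contribute at most two actions each. So a cycle has at most $R_k$ actions, and its total weight is less than $2^{R_k}\theta_k=2^{-k}/Z_k$.

\emph{Size of $P_k$.} An odd block $j$ gains at most one element per action, so it never contains more than $R_j$ elements of~$B$. An action of a block $j<k$ adds at most two numbers to~$P_k$, except that (P1) also absorbs the contents of the odd block $j+1$. Other actions add none. Thus $|P_k|\le S_k(R_k+2)=p_k$.

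\emph{Cycles not ended by} (T3). A string $A\ut(a+1)$ or $B\ut(b_k+1)$ that triggers (R1) ends in a $1$ that was inserted during the current cycle, and the restart abandons the string. Its lifetime therefore lies within that cycle. So the strings of either kind are pairwise incomparable, and block $k$ performs (R1) at most $2/\eta_k$ times.

Every set recorded for $k$ is a subset of $P_k\cup[0,k)$. Hence (R2) and (R3) together occur at most $k(2^{k+p_k}+1)$ times. At most $S_k$ cycles end by removal of the block, and at most one is unfinished. In total, block $k$ has at most $Z_k$ cycles that are not ended by (T3), and their weight is at most~$2^{-k}$.

\emph{Cycles ended by} (T3). Consider a completed trap with owner~$e$ and position~$q$, whose steps occur at stages $s_1<s_2<s_3$. Let $w$ be the value of $w_k$ in the condition of (T1), and let $T:=16^{e+1}w$. We show that there is a string $\sigma$ with $M(\sigma)\ge4^{-e}T$ whose lifetime, in the approximation of $A$ or in that of~$G_e$, is a nonempty subset of $(s_1,s_3]$. Put $\tau:=G_{e,s_2}\ut q$.
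\begin{itemize}
\item Suppose that $\tau=G_{e,s_1}\ut q$. Since $q\in G_{e,s_1}$, the string $\tau1$ is a prefix of both $G_{e,s_1}$ and $G_{e,s_2}$. Bracketing at $s_1$ gives $M_{s_1}(\tau1)\ge2^{-e}T$. Bracketing at $s_2$ then gives the required bound for $\sigma:=A_{s_2}\ut(q+1)$. This string is created by (T1) and abandoned by (T2).
\item Otherwise, the lifetime of $\tau$ begins after~$s_1$. We have $B_{s_2}\ut q=B_{s_1}\ut q$, so bracketing at $s_2$ gives $M_{s_2}(\tau)\ge2^{-e}T$. If $\tau$ is not a prefix of $G_{e,s_3}$, let $\sigma:=\tau$. If it is, then bracketing at $s_3$ gives the required bound for $\sigma:=A_{s_3}\ut q$. This string is created by (T2) and abandoned by (T3), both of which branch before~$q$.
\end{itemize}
Traps with the same label run during disjoint intervals of stages. Their strings $\sigma$ therefore fall into two families of pairwise incomparable strings, and their values $4^{-e}T$ sum to at most~$2$. There are $2^e$ labels with owner~$e$. Summing over all completed traps in all blocks, we obtain
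\[\sum w\le\sum_e2^e\cdot\frac{2\cdot4^e}{16^{e+1}}<1.\]
A cycle ended by such a trap has total weight less than~$8w$, so these cycles together weigh less than~$8$. Moreover, $w\ge\theta_k$ for a trap in block~$k$, so this block has at most $1/\theta_k$ such cycles. It therefore acts at most $R_k(Z_k+1/\theta_k)<N_k$ times.
\end{claimproof}

It follows that all markers are eventually defined and constant, and that we have built left-approximations. From now on, $A$, $B$, $b_k$, $F_k$, $H_k$ and $w_k$ denote final values. Let $t_k$ be the last stage at which block $k$ acts. Then $t_k$ tends to infinity, and $B_s\ut b_{k+1}=B\ut b_{k+1}$ for $s>t_k$. We will repeatedly use that \emph{no action of a fixed block is enabled at infinitely many stages}, since at each such stage this block or an earlier one acts.

\begin{claim}\label{cl:strict}
We have $A<_{\Km}B$, and $M(A\ut n)$ tends to~$0$.
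\end{claim}
\begin{claimproof}
Whenever $A_s\ut n$ changes, so does $B_s\ut n$. Thus $B$ determines~$A$.

The sets $P_k$ are uniformly computably enumerable. Place mass $2^k\eta_k$ on the characteristic sequence of every subset of $P_k\cup[0,k)$, for every~$k$. The total mass is at most $\sum_k2^{-k}$. Hence there is a $c>0$ such that
\begin{equation}\label{eq:atoms}
M(E\ut n)\ge c\,2^k\eta_k\qquad\text{for all $k,n$ and all }E\subseteq P_k\cup[0,k).
\end{equation}
In particular, $M(A\ut(b_k+1))\ge c\,2^k\eta_k$. For even~$k$, rule (R1) ensures that $M(B\ut(b_k+1))\le\eta_k$. Therefore $B\not\le_{\Km}A$. Finally, every odd block contains an element of~$A$, so (R1) also shows that $M(A\ut n)$ tends to~$0$.
\end{claimproof}

Call $e$ \emph{good} if $e\in F_k$ for all $k>e$. When $e$ enters~$F_k$, it already belongs to every $F_j$ with $e<j<k$, as otherwise (R3) would be enabled for the earlier block~$j$. So an index that is not good belongs to only finitely many~$F_k$.

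Passing to the limit in (R3) shows that a good $e$ is, in the limit, covered and bracketed up to every~$n$. Then $M(G_e\ut n)$ tends to $0$ by Claim~\ref{cl:strict}, so $G_e$ is infinite. The next claim describes how such a set must respond to our actions. In it, stage $\infty$ refers to the limit.

\begin{claim}\label{cl:respond}
Let $e<k$ be good, and let $E:=G_e\cap[0,b_k)$.
\begin{enumerate}
\item[(a)] If $u\le\infty$ is later than the first action of the last cycle of block~$k$, and $e$ is covered up to $b_{k,u}$ at stage~$u$, then $G_{e,u}\cap[0,b_{k,u})=E$.
\end{enumerate}
Now suppose that, at a stage $s$ of its last cycle, block $k$ performs an action \textup{(T1)}, \textup{(T2)} or \textup{(P1)} that waits for $e$ and branches at~$q$. Let $s'$ be the stage of its next action, or $\infty$ if there is none. If $s'<\infty$, assume that this next action waits for $e$ too. Then:
\begin{enumerate}
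\item[(b)] $G_{e,s'}\ut(q+1)\ne G_{e,s}\ut(q+1)$.
\item[(c)] At stage $s'$, the index $e$ is ready at~$k$.
\item[(d)] If $e$ is high at $k$ at stage~$s$, or if the action at $s$ is \textup{(P1)} with owner~$e$, then $e$ is high at $k$ at stage~$s'$.
\end{enumerate}
\end{claim}
\begin{claimproof}
By (R2), the pair $(e,E)$ is recorded for $k$ at some stage. This causes a restart, so it happens no later than the first action of the last cycle. From then on $E\le_\lex G_{e,u}\le_\lex G_e$, and thus $G_{e,u}\cap[0,b_k)=E$. Since $B_u$ has no element in $[b_k,b_{k,u})$, part (a) follows.

For the other parts, put
\[n:=b_{k+1,s'},\qquad G':=G_{e,s'}\cap[0,n),\qquad C:=E\cup(A_s\cap[b_k,q))\cup\{q\}.\]
Block $k+1$ was started after stage~$s$, and not by (P2), so $n>s$. As $G_{e,s}\subseteq[0,s)$, this gives $G_{e,s}\le_\lex G'$. By (a), and because $e$ is covered up to $n$ at stage~$s'$, we have $G'\subseteq C\cup\{b_{k,s'}\}$. In particular, $G'$ has no element greater than~$q$. But $G_{e,s}$ has one, by the readiness required at stage~$s$. Hence
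\[G_{e,s}\ut(q+1)<_\lex G'\ut(q+1),\]
which proves (b). If $b_{k,s'}\in G'$, then (c) and (d) hold. So assume that $G'\subseteq C$. Then
\begin{equation}\label{eq:squeeze}
G_{e,s}\ut(q+1)<_\lex G'\ut(q+1)\le_\lex C\ut(q+1).
\end{equation}
If $e$ were high at $k$ at stage~$s$, we would have $G_{e,s}\ut(q+1)\ge_\lex C\ut(q+1)$. Indeed, the two sets agree before $b_{k,s}$, and $C$ contains $b_{k,s}$ only if $q=b_{k,s}$. So $e$ is low at $k$ at stage~$s$. In the case of (P1), it is also low at the odd block $k+1$. In every case, $G_{e,s}\ut q=C\ut q$.

Now \eqref{eq:squeeze} forces $q\notin G_{e,s}$ and $G'=C$. The former shows that the action is not (P1) with owner~$e$, so (d) holds vacuously. The latter shows that $e$ is low at $k$ at stage~$s'$, which proves (c).
\end{claimproof}

Call a procedure \emph{permanent} if it stays in progress forever.

\begin{claim}\label{cl:ready}
For every $e$ and almost all~$k$, the following hold. All members of $F_k\cap[0,e]$ are good. Block $k$ has no permanent procedure with owner at most~$e$. Every good index $i\le e$ is ready at $k$ in the limit, and hence at all large stages.
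\end{claim}
\begin{claimproof}
We have already seen the first statement. For the second, there is at most one permanent trap for each label. Suppose that block $k$ has a permanent pull with owner at most~$e$, and that all members of $F_k\cap[0,e]$ are good. Then (P1) is the last action of the block, and by Claim~\ref{cl:respond}(c), step (P2) is enabled at all large stages. This is impossible.

For the third statement, fix a good $i\le e$ and consider the last action of block~$k$.
\begin{itemize}
\item If it is (T1), (T2) or (P1), then it belongs to a permanent procedure. For large $k$ its owner exceeds~$e$, so it waits for~$i$, and Claim~\ref{cl:respond}(c) applies.
\item If it is step (P2) of a pull in block~$k$, then $A$ has no element in this block. As $i$ is covered, it is ready.
\item If it is a start or restart, then $b_k+1$ is the only element of $A$ in block~$k$. As $i$ is covered, it suffices to show that $G_i$ contains $b_k$ or $b_k+1$. If it contains neither, then $G_i\cap[0,b_k+2)\subseteq P_k\cup[0,k)$. By \eqref{eq:atoms}, bracketing and (R1),
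\[c\,2^k\eta_k\le M(G_i\ut(b_k+2))\le2^iM(A\ut(b_k+2))\le2^i\eta_k,\]
which fails for large~$k$.\qedhere
\end{itemize}
\end{claimproof}

Now fix a left-computable $G$ with $A\le_{\Km}G\le_{\Km}B$. By Proposition~\ref{prop:coding}, every sufficiently large index $e$ of $G$ satisfies
\begin{equation}\label{eq:between}
M(B\ut m)<2^eM(G\ut m)<4^eM(A\ut m)\qquad\text{for all }m.
\end{equation}
For each~$n$, such an $e$ is bracketed up to $n$ at all large stages.

\begin{claim}\label{cl:cover}
The set $G\setminus B$ is finite.
\end{claim}
\begin{claimproof}
Fix an index $e$ of $G$ satisfying~\eqref{eq:between}. Suppose that $q\in G\setminus B$ is very large, and let $k$ be such that $b_k<q\le b_{k+1}$. For $s>t_k$ we have $B_s\ut q=B\ut q$, and since $q\notin B$, also $B_s\ut(q+1)=B\ut(q+1)$.

Apply Lemma~\ref{lem:settle} to~$B$, assigning to stage $s+1$ the total weight of what is done at stage~$s$. These weights have a finite sum by Claim~\ref{cl:finite}. As $k$ is large, we obtain
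\[M(B\ut(q+1))>16^{e+1}w_k.\]
Together with Claim~\ref{cl:ready}, this shows that all conditions of (T1) for $e$ in block $k$ hold at all large stages, except possibly the one that no trap with label $(e,F_k\cap[0,e))$ is in progress.

No trap with this label is permanent, in whatever block it is set. Indeed, it waits only for good indices. If its last step were (T1), then (T2) would be enabled at all large stages by Claim~\ref{cl:respond}(c) and~\eqref{eq:between}. If its last step were (T2), the same would hold for (T3). So at infinitely many stages no trap with this label is in progress. Then (T1) is enabled for block $k$ infinitely often, a contradiction.
\end{claimproof}

We can therefore fix an index $e$ of $G$ that satisfies \eqref{eq:between} and $G\setminus B\subseteq[0,e)$. By (R3), it is good. Fix $k_0>e$ such that the conclusions of Claim~\ref{cl:ready} hold for all $k\ge k_0$.

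\begin{claim}\label{cl:link}
If $k\ge k_0$ is even and $b_{k+2}\in G$, then $b_k\in G$.
\end{claim}
\begin{claimproof}
Suppose otherwise, so that $e$ is low at $k$ in the limit. Then $e\in H_k$, because otherwise (P1) would be enabled at all large stages. Consider the last (P1) with owner $e$ in block~$k$. It belongs to the last cycle.

No later pull in this block has owner less than~$e$, as it would remove $e$ from $H_k$ for good. Nor does a later trap in this block have owner at most~$e$. Such a trap could not be completed, as that would end the cycle. It could be cancelled only by a trap with a still smaller owner, so some trap with owner at most $e$ would be permanent. Thus every later action of block $k$ is either step (P2) of the pull of~$e$, or a step other than (T3) of a procedure with owner greater than~$e$. All these actions wait for~$e$.

By Claim~\ref{cl:respond}(d), the index $e$ is high at $k$ at the first of these actions, or in the limit if there is none. It remains high from each action to the next, and from the last one to the limit. For (T1), (T2) and (P1), this is again Claim~\ref{cl:respond}(d). Step (P2) does not move~$b_k$, so in that case it follows from Claim~\ref{cl:respond}(a) and lexicographic monotonicity. Hence $b_k\in G$, a contradiction.
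\end{claimproof}

If $G$ contains only finitely many markers, then $e$ is low at almost all~$k$, so $G$ differs from $A$ in only finitely many bits. Otherwise, by Claim~\ref{cl:link}, it contains $b_k$ for all even $k\ge k_0$. The following claim thus completes the proof.

\begin{claim}
If $b_k\in G$ for all even $k\ge k_0$, then $G$ determines~$B$.
\end{claim}
\begin{claimproof}
Given $G\ut n$, search for a stage $s>t_{k_0}$ at which $G_{e,s}\ut n=G\ut n$ and $e$ is covered up to~$n$. We show that $B_s\ut n=B\ut n$.

Otherwise, let $x<n$ be the least position of disagreement. Then $x\in B\setminus B_s$, and $x$ lies in a final block $k>k_0$. Since $e$ is covered up to $n$ at stage~$s$, we have $x\notin G$. At odd blocks beyond $k_0$ the index $e$ is low, so $G$ agrees with $B$ there. Hence $k$ is even and $x>b_k$.

Let $v$ be the last stage at which $b_k$ is set or moved; it belongs to the last cycle. The lifetime of $B\ut(b_k+1)$ begins at $v+1$, so $s>v$. The number $x$ enters $B$ for good at some stage $u\ge s$. After stage~$v$, block $k$ can perform only (P2), as its next action, and (T1). Each of these erases the previous contents of all later blocks, and (P2) inserts its new element into block $k+1$. As $x$ ends up in block~$k$, the action at stage $u$ must therefore be (T1) in block~$k$, branching at~$x$.

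All subsequent actions of block $k$ are (T1), with decreasing owners. The last of these traps is permanent, so all of them have owners greater than~$e$ and wait for~$e$. By Claim~\ref{cl:respond}(b), the first $x+1$ bits of the approximation of $G$ change after stage~$u$. This contradicts $G_{e,s}\ut n=G\ut n$.
\end{claimproof}
This finishes the proof of Theorem~\ref{thm:main}.
\end{proof}

In the first case of the theorem $G\equiv_{\Km}A$, and in the second $G\equiv_{\Km}B$.

\begin{corollary}
The monotone degrees of left-computable numbers are not dense. The same holds for the degrees defined by a priori complexity.\qed
\end{corollary}

\section{Future research}

Theorem~\ref{thm:main} shows that the two-element chain is an interval in the monotone degrees of left-computable numbers. Which other finite partial orders occur as intervals? By Corollary~\ref{cor:lattice}, it is not even clear that they must be lattices. One could try to use several kinds of markers, but an intermediate set might then answer a pull by taking a marker of the wrong kind. A sufficiently rich supply of finite intervals would show that the first-order theory of the structure is undecidable.

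Both of our constructions erase bits. It remains to be seen whether the monotone degrees of computably enumerable \emph{sets} are dense.

Finally, our arguments use monotone complexity essentially only through Proposition~\ref{prop:coding}. We do not know whether this proposition holds for Schnorr's process complexity~\cite{Schnorr}. If it does, both results carry over to that notion.

\begin{thebibliography}{99}

\bibitem{BL} G.~Barmpalias and A.~E.~M. Lewis. The ibT degrees of computably enumerable sets are not dense. \emph{Annals of Pure and Applied Logic}, 141:51--60, 2006.

\bibitem{BLP} G.~Barmpalias and A.~Lewis-Pye. Differences of halting probabilities. \emph{Journal of Computer and System Sciences}, 89:349--360, 2017.

\bibitem{Calhoun} W.~C. Calhoun. Degrees of monotone complexity. \emph{Journal of Symbolic Logic}, 71:1327--1341, 2006.

\bibitem{DayCL} A.~R. Day. The computable Lipschitz degrees of computably enumerable sets are not dense. \emph{Annals of Pure and Applied Logic}, 161:1588--1602, 2010.

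\bibitem{DayGap} A.~R. Day. Increasing the gap between descriptional complexity and algorithmic probability. \emph{Transactions of the American Mathematical Society}, 363:5577--5604, 2011.

\bibitem{DH} R.~G. Downey and D.~R. Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{DHL} R.~G. Downey, D.~R. Hirschfeldt and G.~LaForte. Randomness and reducibility. \emph{Journal of Computer and System Sciences}, 68:96--114, 2004.

\bibitem{DHN} R.~G. Downey, D.~R. Hirschfeldt and A.~Nies. Randomness, computability, and density. \emph{SIAM Journal on Computing}, 31:1169--1183, 2002.

\bibitem{Friedberg} R.~M. Friedberg. Three theorems on recursive enumeration. \emph{Journal of Symbolic Logic}, 23:309--316, 1958.

\bibitem{Gacs} P.~G\'acs. On the relation between descriptional complexity and algorithmic probability. \emph{Theoretical Computer Science}, 22:71--93, 1983.

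\bibitem{KS} A.~Ku\v{c}era and T.~A. Slaman. Randomness and recursive enumerability. \emph{SIAM Journal on Computing}, 31:199--211, 2001.

\bibitem{Levin} L.~A. Levin. On the notion of a random sequence. \emph{Soviet Mathematics Doklady}, 14:1413--1416, 1973.

\bibitem{MT} W.~Merkle and I.~Titov. Speedable left-c.e.\ numbers. In \emph{Computer Science -- Theory and Applications (CSR 2020)}, LNCS 12159, pages 303--313. Springer, 2020.

\bibitem{Schnorr} C.-P. Schnorr. Process complexity and effective random tests. \emph{Journal of Computer and System Sciences}, 7:376--388, 1973.

\end{thebibliography}

\end{document}
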